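# A short proof that Treewidth is NP-complete on cubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodlaender et al. proved that Treewidth is NP-complete on cubic graphs by a four-step reduction from Cutwidth on cubic graphs. We give a short, self-contained proof by reduction from unrestricted Vertex Cover. We subdivide every edge twice and turn the three resulting vertex classes into cliques. The edges of this graph are covered by cliques, at most three at each vertex. Replacing each of these cliques by a ladder brings the maximum degree down to three and changes the treewidth by at most one.

## 1. Introduction

Graphs are finite and simple, and *cubic* means 3-regular. We write $\mathrm{tw}(G)$ for the treewidth of $G$ and $\tau(G)$ for the minimum size of a vertex cover. Given $G$ and $k$, the problem Treewidth asks whether $\mathrm{tw}(G)\le k$, and Vertex Cover asks whether $\tau(G)\le k$. We give a new proof of the following result.

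**Theorem 1** (Bodlaender, Bonnet, Jaffke, Knop, Lima, Milanič, Ordyniak, Pandey and Suchý [2]). *Treewidth is NP-complete on cubic graphs.*

### Previous results

Arnborg, Corneil and Proskurowski [1] proved that Treewidth is NP-complete, and Bodlaender and Thilikos [3] proved it for maximum degree 9.

The proof of Theorem 1 in [2] is the simplest previous one we know of. It relies on the NP-hardness of Cutwidth on cubic graphs, which comes from a separate bounded-degree reduction of Monien and Sudborough [8]. In the arXiv version it then takes four steps:

1. Encode cutwidth as the treewidth of a co-bipartite graph.
2. Replace the two cliques by brick walls, justified by a balanced-separator argument.
3. Replace the remaining vertices of degree 7 by suitably shaped trees.
4. Contract away the vertices of degree less than 3.

Bonnet [4] later gave a direct reduction from 3-SAT to Treewidth. Its graphs consist of three large cliques with edges between them, so their degree is unbounded. A recent preprint [10] announces the stronger result that treewidth is NP-hard to approximate within any constant factor on cubic bipartite graphs. It uses heavier tools: a hardness result for Uniform Sparsest Cut, Cartesian powers and expanders.

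### What is new

Our contribution is the following reduction, from which Theorem 1 follows at once.

**Theorem 2.** *Given a graph $G$ with $m\ge1$ edges and no isolated vertices, one can construct in polynomial time a cubic graph $H$ with*
$$\bigl|\,\mathrm{tw}(H)-3\,(m+\tau(G))\,\bigr|\le 1 .$$

The proof is simpler than that of [2] in three ways.

- The only hardness result it uses is Karp's theorem that Vertex Cover is NP-complete [6]. It needs neither a layout problem nor a problem already known to be hard at bounded degree.
- One gadget, applied to large and small cliques alike, replaces both the walls and the trees.
- The gadget contains the clique it replaces as a minor, so the balanced-separator argument is not needed.

### Ideas taken from earlier work

Lemma 3 is Poljak's observation [9]. Using three cliques to force some bag to be a vertex cover is Bonnet's idea [4], as is the three-armed shape of the decomposition in Lemma 4. See [5] for an analogue for treedepth. Replacing cliques by sparse gadgets and attaching their decompositions at clique bags goes back to [3, 2].

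Lemma 5 is also related to a theorem of Markov and Shi [7], who split the vertices of any graph down to degree three while raising its treewidth by at most one. Their construction needs an optimal tree decomposition as input, so it does not give a hardness reduction. Lemma 5 needs only a clique cover.

Apart from Karp's theorem, everything we use is proved below.

## 2. Preliminaries

A *tree decomposition* of a graph is a tree $T$ with a set of vertices, called a *bag*, at each node. For every vertex $v$, the nodes whose bags contain $v$ must form a nonempty subtree $T_v$. For every edge $uv$, the subtrees $T_u$ and $T_v$ must meet. The *width* is the largest bag size minus one, and the *treewidth* is the least possible width.

We use three textbook facts.

**(F1)** *Every clique lies in some bag.* Root $T$, and take a deepest node among the top nodes of the subtrees $T_v$ with $v$ in the clique. These subtrees meet pairwise, so they all contain that node.

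**(F2)** *Taking a minor does not increase treewidth.* A deleted vertex is removed from all bags. The ends of a contracted edge are replaced in all bags by the new vertex.

**(F3)** *Suppose two graphs have tree decompositions, each with a bag containing all vertices common to the two graphs. Joining these two nodes by an edge gives a tree decomposition of the union.* This is immediate from the definition.

## 3. From vertex cover to treewidth

Let $G$ be a graph with $m\ge1$ edges and no isolated vertices. Orient its edges arbitrarily, and replace each edge $e=(u,v)$ by a path
$$u - b_e - c_e - v .$$
Call the resulting undirected graph $J$. Its vertices fall into three independent sets, which we call *classes*:
$$A=V(G),\qquad B=\{b_e: e\in E(G)\},\qquad C=\{c_e: e\in E(G)\}.$$
Let $X$ be obtained from $J$ by making each class a clique.

**Lemma 3.** $\tau(J)=m+\tau(G)$.

*Proof.* Take a vertex cover $U$ of $G$. For each $e=(u,v)$, add $c_e$ if $u\in U$, and add $b_e$ otherwise. This gives a vertex cover of $J$ of size $|U|+m$.

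Conversely, a vertex cover $S$ of $J$ contains at least one of $b_e,c_e$ for every $e$, and it contains both if neither end of $e$ is in $S$. Take $S\cap A$ and add one end of each edge of the latter kind. This gives a vertex cover of $G$ of size at most $|S|-m$. ∎

**Lemma 4.** $\tau(J)-1\le \mathrm{tw}(X)\le\tau(J)$.

*Proof. Lower bound.* Take any tree decomposition of $X$. By (F1), there are nodes $t_A,t_B,t_C$ whose bags contain $A,B,C$ respectively. In a tree, the three paths joining these nodes in pairs have a common node $t$.

Let $xy$ be an edge of $J$. Its ends lie in different classes $Y$ and $Z$. The union $T_x\cup T_y$ is connected and contains $t_Y$ and $t_Z$, so it contains $t$. Hence the bag at $t$ is a vertex cover of $J$, and it has at least $\tau(J)$ vertices.

*Upper bound.* Give each vertex $z$ a neighbour $p(z)$ in $J$ as follows. Put $p(b_e)=c_e$ and $p(c_e)=b_e$, and for $v\in A$ let $p(v)$ be any neighbour of $v$ in $J$. Every vertex of $B\cup C$ has exactly one neighbour in each class other than its own. Therefore, in $X$,

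> $(*)$ the only neighbour of $p(z)$ in the class of $z$ is $z$ itself.

Let $S$ be a minimum vertex cover of $J$. Our decomposition has a central bag $S$ and three arms, one for each class $Z$. Write $Z\setminus S=\{z_1,\dots,z_r\}$. The arm for $Z$ is the path of bags $D_1,\dots,D_r$, with $D_1$ adjacent to the centre, where
$$D_i=\bigl(S\cup\{z_1,\dots,z_i\}\bigr)\setminus\{p(z_1),\dots,p(z_{i-1})\}.$$
If $r=0$, the arm is empty.

- *Width.* The vertices $p(z_j)$ lie in $S$, because $S$ covers the edges $z_jp(z_j)$. They are distinct by $(*)$. So $|D_i|=|S|+1$.
- *Subtrees.* A vertex of $S$ occupies the centre and an initial segment of each arm. Any other vertex occupies a nonempty final segment of one arm.
- *Edges.* An edge with both ends in $S$ lies in the central bag. An edge with no end in $S$ is not an edge of $J$, so it lies within one class, and hence in the last bag of that arm. An edge $z_is$ with $s\in S$ lies in $D_i$, since $(*)$ gives $s\ne p(z_j)$ for $j<i$.

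This is a tree decomposition of $X$ of width at most $|S|=\tau(J)$. ∎

## 4. Replacing cliques by ladders

**Lemma 5.** *Let $X$ be any graph with $\mathrm{tw}(X)\ge4$. Suppose we are given a list of cliques of $X$ such that every edge lies in at least one of them and every vertex lies in at most three. Then one can construct in polynomial time a cubic graph $H$ with*
$$\mathrm{tw}(X)\le\mathrm{tw}(H)\le\mathrm{tw}(X)+1 .$$

*Proof. Construction.* Discard listed cliques with fewer than two vertices. Let $Q=\{v_1,\dots,v_q\}$ be a listed clique, with edges $e_1,\dots,e_\ell$, where $\ell=\binom q2$. Its *ladder* $L_Q$ has vertex set $Q\times\{0,1,\dots,\ell\}$ and consists of

- a path $(v,0),(v,1),\dots,(v,\ell)$, called a *rail*, for each $v\in Q$;
- an edge between $(u,t)$ and $(v,t)$, called a *rung*, for each edge $e_t=uv$ of $Q$.

Start with the vertices of $X$ and no edges. For each listed clique $Q$, add a new copy of $L_Q$, identifying $(v,0)$ with $v$ for all $v\in Q$. A vertex of $X$ receives one edge for each listed clique containing it. Every other vertex has at most two rail edges and at most one rung. So all degrees are at most 3.

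While some vertex $x$ has degree less than 3, add a new copy of $K_4$ with one edge subdivided, and join the subdividing vertex to $x$. The five new vertices have degree 3. The result is a cubic graph $H$, built in polynomial time.

*Lower bound.* Delete the subdivided copies of $K_4$ and contract every rail into its vertex of $X$. The rungs become the edges of $X$. So $X$ is a minor of $H$, and (F2) applies.

*Upper bound.* In $L_Q$, give the vertex $(v_i,t)$ the number $tq+i$. The numbers of adjacent vertices differ by at most $q$. So the sets of $q+1$ consecutively numbered vertices, arranged in order along a path, form a tree decomposition of $L_Q$. Its first bag contains $Q$. Its width is $q$, which is at most $\mathrm{tw}(X)+1$ by (F1).

Now take an optimal tree decomposition of $X$. Each listed clique $Q$ lies in a bag by (F1), and we attach the decomposition of $L_Q$ there by (F3). For each subdivided $K_4$ joined to a vertex $x$, form a bag from its five vertices and $x$, and attach it to a bag containing $x$. We obtain a tree decomposition of $H$ of width at most $\max\{\mathrm{tw}(X)+1,\,5\}=\mathrm{tw}(X)+1$. ∎

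## 5. Proofs of the theorems

*Proof of Theorem 2.* Apply the construction of Section 3 to the disjoint union of three copies of $G$, obtaining $J$ and $X$. Put $N=3(m+\tau(G))$, so that $N\ge6$. Lemmas 3 and 4 give
$$N-1\le\mathrm{tw}(X)\le N .$$

The following cliques cover all edges of $X$:

- the three classes $A$, $B$ and $C$;
- for each $v\in A$, the sets $\mathrm{Out}(v)=\{v\}\cup\{b_e: e\text{ leaves }v\}$ and $\mathrm{In}(v)=\{v\}\cup\{c_e: e\text{ enters }v\}$;
- for each oriented edge $e$, the pair $\{b_e,c_e\}$.

Every vertex lies in exactly three of them. For $w\in A$ and $e=(u,v)$, these are:

| Vertex | Cliques containing it |
|---|---|
| $w$ | $A,\ \mathrm{Out}(w),\ \mathrm{In}(w)$ |
| $b_e$ | $B,\ \mathrm{Out}(u),\ \{b_e,c_e\}$ |
| $c_e$ | $C,\ \mathrm{In}(v),\ \{b_e,c_e\}$ |

Since $\mathrm{tw}(X)\ge5$, Lemma 5 gives in polynomial time a cubic graph $H$ with $N-1\le\mathrm{tw}(H)\le N+1$. ∎

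*Proof of Theorem 1.* Membership in NP is standard. Merging adjacent bags whenever one contains the other leaves a tree decomposition of the same width with no more nodes than the graph has vertices. This serves as a certificate.

For hardness, let $(G,k)$ be an instance of Vertex Cover. We may assume that $G$ has $m\ge1$ edges and no isolated vertices. Let $H$ be the cubic graph from Theorem 2.

- If $\tau(G)\le k$, then $\mathrm{tw}(H)\le3(m+k)+1$.
- If $\tau(G)\ge k+1$, then $\mathrm{tw}(H)\ge3(m+k+1)-1=3(m+k)+2$.

So $(G,k)\mapsto\bigl(H,\,3(m+k)+1\bigr)$ is a polynomial-time many-one reduction from Vertex Cover to Treewidth on cubic graphs. ∎
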